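# Logarithmically many generic projections determine every finite point set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every multiset of $n$ points in $\mathbb R^d$ is determined by its projections on $\lfloor d\log_2(2n)\rfloor$ fixed generic lines. It is known that more than $(d-1)\lfloor\log_2(2n)\rfloor$ lines are necessary, and the best previous upper bound was $O(d\log n\log\log n)$. In the plane, our result shows that the number of points reconstructible from $k$ discrete X-rays grows exponentially in $k$, which had been open since the work of Matoušek, Přívětivý and Škovroň (2008). The proof rests on an entropy inequality that holds over every field and is exactly sharp in characteristic 2. We also give $O(d\log n)$ explicit integer projections that suffice.

## 1. Introduction

Throughout, $d\ge2$ and $\log=\log_2$.

Linear forms $\ell_1,\dots,\ell_D$ on $\mathbb R^d$ *separate $n$-point multisets* if any two multisets $A,B$ of size $n$ with $\ell_i(A)=\ell_i(B)$ as multisets for all $i$ are equal. Let $m_d(n)$ be the least $D$ for which such forms exist. The forms are chosen first and must work for all multisets.

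In discrete tomography, the projections of a planar set are called X-rays. Matoušek, Přívětivý and Škovroň [MPS] studied the largest number $F(k)$ such that some $k$ X-rays determine every planar set of at most $F(k)$ points. In machine learning, $m_d(n)$ is the number of sorted projections needed to make the permutation-invariant embedding of Balan, Haghani and Singh [BHS] injective.

### Previous results

* A classical cube construction gives $m_d(n)\ge(d-1)\lfloor\log 2n\rfloor+1$. See [BL] for $d=2$ and [DWTLB, Theorem 5] in general.
* In the plane, $F(k)=O(1.81712^k)$ [MPS], and $m_2(n)>5\log_{12}(2n)-5$ [LS].
* Any $(d-1)n+1$ forms in general position suffice. See Rényi [R] for $d=2$. The general case is due to Holler, Schlüter and Wirth (see [LS]) and is also [DWTLB, Theorem 4].
* [MPS] proved $F(k)\ge2^{\Omega(k/\log k)}$ and $m_2(n)=O(\log n\log\log n)$.
* Dym, Wellershoff, Tsoukanis, Levy and Balan [DWTLB] raised the problem of the optimal number of projections in general dimension. The best bound so far is due to Lester and Sørensen [LS] (November 2026), who built on work of Hair and Sahai. They proved $m_d(n)=O(d\log n\log\log n)$.

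Thus the order of growth of $m_d(n)$ was not known for any $d\ge 2$.

### New results

Call a list of linear forms over a field *generic* if all its coefficients are algebraically independent over the prime field. Almost every real list is generic.

**Theorem 1.** *Let $n\ge1$, and let $\ell_1,\dots,\ell_D$ be generic forms on $\mathbb R^d$ with $D\ge\lfloor d\log 2n\rfloor$.*

*(a) Two signed measures, each supported on at most $n$ points, are equal if their images under every $\ell_i$ are equal.*

*(b) A nonnegative measure supported on at most $n$ points is determined by these images among all finite nonnegative Borel measures.*

*In particular,*
$$(d-1)\lfloor\log 2n\rfloor+1\ \le\ m_d(n)\ \le\ \lfloor d\log 2n\rfloor
\qquad\text{and}\qquad F(k)\ \ge\ 2^{(k-1)/2}-1 .$$

So $F(k)=2^{\Theta(k)}$, and $m_d(n)=\Theta(d\log n)$ uniformly in $d,n\ge2$. Moreover,
$$m_d(n)=(1+o(1))\,d\log n$$
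whenever $d$ and $n$ both tend to infinity, at any relative rate. We do not determine the leading constant for fixed $d$.

The gain is also large for moderate parameters. For $(d,n)=(2,1000)$ the upper bound of [LS] is 133 and ours is 21. For $(d,n)=(20,100)$ their bound is 1751, ours is 152, and the lower bound is 134.

Theorem 1 follows from a statement about arbitrary finite sets. A form $\ell$ *isolates* a point $p$ of $P$ if $\ell(q)\ne\ell(p)$ for every other $q\in P$. Let $s(\ell,P)$ be the number of points of $P$ that $\ell$ does not isolate.

**Theorem 2.** *Let $K$ be any field, let $\ell_1,\dots,\ell_D$ be generic forms on $K^d$, and let $P\subset K^d$ have $N\ge2$ points.*

*(a) We have*
$$\sum_{i=1}^D s(\ell_i,P)\le N(d\log N-1). \tag{1}$$
*In particular, if no $\ell_i$ isolates any point of $P$, then $N\ge2^{(D+1)/d}$.*

*(b) If $D\ge d$ and no $\ell_i$ isolates any point of $P$, then $\prod_{j=1}^d|\ell_j(P)|\ge2^{D-d+1}$.*

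*(c) If $K$ has characteristic 2 and $D=dr-1$ for an integer $r\ge1$, then some set of $2^r$ points has no point isolated by any $\ell_i$. This set gives equality in (1).*

At the cost of a constant factor, the forms can be written down explicitly.

**Theorem 3.** *(a) The forms $x_1+2^{2^{i-1}}x_2$, $1\le i\le D$, separate $n$-point multisets in $\mathbb R^2$ whenever $D>4\log n+2$.*

*(b) Put $t_i=2^{(2d)^{i-1}}$. The forms $x_1+t_ix_2+\dots+t_i^{d-1}x_d$, $1\le i\le D$, separate $n$-point multisets in $\mathbb R^d$ whenever $D>8d\log n+4d$.*

For the least admissible $D$, the coefficients in (a) have $O(n^4)$ bits.

### Method

Our use of a refining chain of partitions parallels an idea that Lopatin and Reimers [LR] used for separating invariants of multisymmetric polynomials. They regard each coordinate of a point configuration as a partition of its index set. They follow the chain of common refinements until a block is a singleton, and then cancel the isolated point from the two configurations being compared. Their measure of progress is the number of blocks.

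Our chain of partitions comes from expanding the coordinates in powers of a generic parameter. Our measure of progress is the sum of the coordinate entropies minus a truncated entropy $\Psi$. The main new step is Lemma 6, which shows that this potential pays for each refinement with no loss of constants.

As in [MPS], we record coincidences of projections as coloured edges. The proofs in [MPS] and [LS] then look for colour-disjoint spanning trees by random sampling, which costs the factor $\log\log n$. We do not use that step.

## 2. An inequality for partitions

We identify a map on a finite set with its partition into fibres, called *blocks*. Let $h(x)=-x\log x-(1-x)\log(1-x)$, and put
$$g(x)=h(\min\{x,1/2\})\qquad(x\ge0).$$
The function $g$ is concave and nondecreasing, and $\min\{2x,1\}\le g(x)\le1$.

Let $Q$ be a nonempty finite set, and let $A$ be a partition of $Q$ or of a larger set. With $B$ running over the blocks of $A$ restricted to $Q$, define
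$$H_Q(A)=\sum_B|B|\log\frac{|Q|}{|B|},\qquad
\Psi_Q(A)=|Q|\;g\!\left(1-\frac{\max_B|B|}{|Q|}\right).$$
For a second partition $Z$, with $z$ running over its blocks in $Q$, put
$$H_Q(A\mid Z)=\sum_zH_z(A),\qquad \Psi_Q(A\mid Z)=\sum_z\Psi_z(A).$$
We omit $Q$ when it is the whole ground set.

The quantity $H_Q$ is $|Q|$ times Shannon entropy for the uniform distribution on $Q$. So it satisfies the chain rule and subadditivity, and conditioning on a finer partition can only decrease it.

Refining $A$ can only increase $\Psi_Q(A)$. We also have
$$0\le\Psi_Q(A)\le H_Q(A). \tag{2}$$
Indeed, if the largest block has proportion $p$, the Shannon entropy is at least $h(p)$ and at least $\log(1/p)$. Use the first bound for $p\ge1/2$ and the second otherwise.

A *2-matching* is a loopless multigraph of maximum degree at most 2. We write $|M|$ for its number of edges. Suppose that every edge of a 2-matching $M$ on $Q$ joins different blocks of $A$. Then every edge has an end outside a fixed largest block, so
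$$|M|\le\min\Bigl\{|Q|,\ 2\bigl(|Q|-\max_B|B|\bigr)\Bigr\}\le\Psi_Q(A). \tag{3}$$

**Lemma 4.** *(a) For $x,y\ge0$, we have $g(x)+g(y)-g(x+y)\ge\min\{2x,2y,1\}$.*

*(b) Put $G(T,a)=T\,g(1-a/T)$. If $0<a\le b\le S\le T$, then*
$$G(S,b)-G(S,a)\le G(T,b)-G(T,a).$$

*Proof.* (a) Assume $x\le y$. By concavity, $g(y)-g(x+y)$ is nondecreasing in $y$. So it suffices to prove $2g(x)-g(2x)\ge\min\{2x,1\}$.

For $x\le1/4$, take two disjoint events of probability $x$. Their indicators have joint entropy $h(2x)+2x$, which is at most $2h(x)$ by subadditivity. For $1/4\le x\le1/2$, the function $2h(x)-1-2x$ is concave, is nonnegative at $1/4$ by the previous case, and vanishes at $1/2$. For $x\ge1/2$ both sides equal 1.

(b) We have $G(T,b)-G(T,a)=-\int_a^b g'(1-\xi/T)\,d\xi$. Since $g'$ is nonincreasing, this is nondecreasing in $T$. ∎

**Lemma 5.** *For partitions $V,Z$ of $Q$,*
$$\Psi(V)-\Psi(V\mid Z)\le H(V)-H(V\mid Z).$$

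*Proof.* We may assume that $V$ has at least two blocks. For blocks $B$ of $V$ and $z$ of $Z$, put $\pi(B)=|B|/|Q|$ and $\theta_z(B)=|B\cap z|/|z|$. Then
$$H(V)-H(V\mid Z)=\sum_z|z|\,\kappa_z,\qquad 
\kappa_z=\sum_B\theta_z(B)\log\frac{\theta_z(B)}{\pi(B)}\ge0 .$$
Fix $B$. By the log-sum inequality, merging all other blocks of $V$ does not increase $\kappa_z$. By monotonicity of $\Psi$ under refinement, $\Psi_z(V)\ge|z|\,h(\theta_z(B))$. Adding these two bounds gives
$$|z|\kappa_z+\Psi_z(V)\ \ge\ |z|\left(\theta_z(B)\log\frac1{\pi(B)}+(1-\theta_z(B))\log\frac1{1-\pi(B)}\right). \tag{4}$$
We must show that the left sides of (4) sum to at least $\Psi(V)$.

If some $B$ has $\pi(B)\ge1/2$, use this $B$ for every $z$. The right sides sum to $|Q|\,h(\pi(B))=\Psi(V)$.

Otherwise $\Psi(V)=|Q|$, and it suffices to show that each left side is at least $|z|$. If $\theta_z(B)\le1/2$ for all $B$, then already $\Psi_z(V)=|z|$. If some $B$ has $\theta_z(B)>1/2>\pi(B)$, then the bracket in (4) is at least
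$$\tfrac12\log\frac1{\pi(B)(1-\pi(B))}\ge1.\qquad∎$$

**Lemma 6 (splitting lemma).** *Let $U,V,Z,W$ be partitions of $Q$ such that $Z$ refines $U$, and $W$ refines both $V$ and $Z$. Let $M$ be a 2-matching on $Q$. Suppose that the two ends of each edge lie in the same block of $U$, in different blocks of $V$, and in different blocks of $Z$. Then*
$$|M|\le H(V\mid U)-H(V\mid Z)+\Psi(Z)+\Psi(W\mid Z)-\Psi(W).$$

*Proof.* By Lemma 5, applied in each block of $U$, it suffices to prove
$$|M|\le \Psi(V\mid U)-\Psi(V\mid Z)+\Psi(Z)+\Psi(W\mid Z)-\Psi(W).$$

Let $z$ be a largest block of $Z$, let $u$ be the block of $U$ containing it, and let $M_u$ consist of the edges inside $u$. Any other block $u'$ of $U$ contains at most $\Psi_{u'}(V)$ edges, by (3). Any other block $z'$ of $Z$ satisfies $\Psi_{z'}(W)-\Psi_{z'}(V)\ge0$. So it suffices to prove $|M_u|\le E$, where
$$E=\Psi_u(V)-\Psi_z(V)+\Psi(Z)+\Psi_z(W)-\Psi(W).$$

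Put $N=|Q|$, $T=|u|$ and $S=|z|$. Let $a$ and $b$ be the largest block sizes of $W$ and of $V$, respectively, restricted to $z$. Then $a\le b\le S\le T\le N$, and
$$\Psi_z(V)=G(S,b),\quad\Psi(Z)=G(N,S),\quad\Psi_z(W)=G(S,a),\quad\Psi(W)\le G(N,a).$$
Applying Lemma 4(b) to each bracket below, we obtain
$$\begin{aligned}
E&\ge\Psi_u(V)+[G(N,S)-G(N,a)]-[G(S,b)-G(S,a)]\\
&\ge\Psi_u(V)+[G(T,S)-G(T,a)]-[G(T,b)-G(T,a)]\\
&=\Psi_u(V)+G(T,S)-G(T,b).
\end{aligned}$$

Let a largest block of $V$ in $u$ have size $(1-x)T$, and write $S=(1-y)T$. That block meets $z$ in at least $(1-x-y)T$ points, so $1-b/T\le x+y$. By Lemma 4(a),
$$E\ge T\bigl(g(x)+g(y)-g(x+y)\bigr)\ge T\min\{2x,2y,1\}.$$
The last quantity is at least $|M_u|$, by the first inequality of (3) applied on $u$ to both $V$ and $Z$. ∎

## 3. The entropy inequality

**Theorem 7.** *Let $\ell_1,\dots,\ell_k$, $k\ge0$, be generic forms on $K^d$. Let $\Omega$ be a nonempty finite set and $X=(X_1,\dots,X_d):\Omega\to K^d$ a map. For each $i$, let $M_i$ be a 2-matching on $\Omega$ whose edges $pq$ satisfy $X(p)\ne X(q)$ and $\ell_i(X(p))=\ell_i(X(q))$. Then*
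$$\sum_{i=1}^k|M_i|\le\sum_{j=1}^dH(X_j)-\Psi(X). \tag{5}$$

The right side of (5) is nonnegative, by (2) and subadditivity. We first prove a version over polynomial rings that is suited to induction. Let $K_0$ be the prime field of $K$.

A *nested form starting at $r$*, where $1\le r\le d$, is a form
$$\lambda=x_r+t_rx_{r+1}+t_rt_{r+1}x_{r+2}+\dots+(t_r\cdots t_{d-1})x_d$$
with distinct indeterminates $t_r,\dots,t_{d-1}$, called its *parameters*. A vector $\Delta$ is *admissible* for $\lambda$ if
$$\Delta\ne0,\qquad\Delta_1=\dots=\Delta_{r-1}=0,\qquad\lambda(\Delta)=0.$$
If $r=d$, no vector is admissible.

**Proposition 8.** *Let $\lambda_1,\dots,\lambda_k$ be nested forms with pairwise disjoint sets of parameters, and let $R$ be the polynomial ring over $K_0$ in all these parameters. Let $X:\Omega\to R^d$. For each $i$, let $M_i$ be a 2-matching on $\Omega$ such that $X(p)-X(q)$ is admissible for $\lambda_i$ whenever $pq\in M_i$. Then (5) holds.*

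*Proof.* We use induction on the total number of parameters. If it is zero, there are no edges and (5) holds.

Otherwise we may assume that $\lambda_1$ starts at some $r<d$. Write
$$\lambda_1=x_r+t\lambda_1',\qquad R=R'[t].$$
Here $\lambda_1'$ is nested and starts at $r+1$, and $R'$ is the polynomial ring in the parameters of $\lambda_1',\lambda_2,\dots,\lambda_k$. Expand
$$X=\sum_{a\ge0}X^{(a)}t^a,\qquad X^{(a)}:\Omega\to(R')^d .$$
Let $\Pi_a$ be the partition of $\Omega$ given by $X\bmod t^a$. These partitions form a refining chain, and $\Pi_0=\{\Omega\}$. For nonempty $Q\subseteq\Omega$ put
$$\Phi(Q)=\sum_jH_Q(X_j)-\Psi_Q(X).$$

The *level* of an edge $pq$, with difference $\Delta=X(p)-X(q)$, is the least $a$ for which the coefficient $\Delta^{(a)}$ of $t^a$ is nonzero. An edge of level $a$ lies inside a block of $\Pi_a$.

Fix $a$ and a block $Q$ of $\Pi_a$. Let $Z=(Z_1,\dots,Z_d)$ be the restriction of $X^{(a)}$ to $Q$. Its blocks $z$ are the blocks of $\Pi_{a+1}$ inside $Q$. We claim that
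$$\sum_i\#\{\text{edges of $M_i$ of level $a$ inside }Q\}\le\Phi(Q)-\sum_z\Phi(z). \tag{6}$$
Call such an edge *exceptional* if it belongs to $M_1$ and has $\Delta_r\ne0$. Call it *ordinary* otherwise.

*Ordinary edges.* For an edge of $M_i$ with $i\ge2$, the form $\lambda_i$ does not involve $t$. Taking coefficients of $t^a$ shows that $\Delta^{(a)}$ is admissible for $\lambda_i$. For an ordinary edge of $M_1$ we have $\Delta_r=0$, and hence $\lambda_1'(\Delta)=0$. So $\Delta^{(a)}$ is admissible for $\lambda_1'$. The induction hypothesis, applied to $Z:Q\to(R')^d$, bounds the number of ordinary edges by
$$\sum_jH_Q(Z_j)-\Psi_Q(Z). \tag{7}$$

*Exceptional edges.* Since $t^a$ divides $\Delta$, the nonzero polynomial $\Delta_r=-t\lambda_1'(\Delta)$ is divisible by $t^{a+1}$. So the ends of the edge have equal values of $Z_r$, different values of $X_r$, and different values of $Z$. The exceptional edges all lie in $M_1$, so they form a 2-matching.

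Apply Lemma 6 on $Q$ with $U=Z_r$, $V=X_r$ and $W=X$. Add to its bound the nonnegative terms $H_Q(X_j\mid Z_j)-H_Q(X_j\mid Z)$ for $j\ne r$. The number of exceptional edges is then at most
$$\sum_j\bigl[H_Q(X_j\mid Z_j)-H_Q(X_j\mid Z)\bigr]+\Psi_Q(Z)+\Psi_Q(X\mid Z)-\Psi_Q(X). \tag{8}$$

Since $Z_j$ is a function of $X_j$, the chain rule gives $H_Q(Z_j)+H_Q(X_j\mid Z_j)=H_Q(X_j)$. Hence the sum of (7) and (8) is exactly the right side of (6). This proves the claim.

Now sum (6) over all $a$ and $Q$. The right sides telescope. For large $a$, the map $X$ is constant on each block of $\Pi_a$, so $\Phi$ vanishes on these blocks. We obtain $\sum_i|M_i|\le\Phi(\Omega)$, which is (5). ∎

*Proof of Theorem 7.* We may assume $k\ge1$. Write $\ell_i=\sum_ja_{ij}x_j$ and put $t_{ij}=a_{i,j+1}/a_{ij}$ for $j<d$. The $t_{ij}$ together with the $a_{i1}$ are $kd$ elements generating the same field as the $a_{ij}$, so they are algebraically independent. The forms $\ell_i/a_{i1}$ are therefore nested, start at 1, and have disjoint sets of parameters.

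Let $R=K_0[t_{ij}]$ and let $K_1\subseteq K$ be its fraction field. Since $K_1$ is infinite, there is a $K_1$-linear map $\varphi:K\to K_1$ that is injective on the finite set of all values $X_j(p)$. After multiplying $\varphi$ by a common denominator, we may assume that it sends these values into $R$.

Apply $\varphi$ to each coordinate of $X$. This preserves the partitions given by $X$ and by each $X_j$. It also preserves the edge equations, because the coefficients of $\ell_i/a_{i1}$ lie in $K_1$. Proposition 8 now gives (5). ∎

## 4. Proofs of Theorems 1 and 2

Given $P$ and $\ell_i$, place a cycle through each fibre of $\ell_i|_P$ that has at least two points, using a double edge for a fibre of size two. This gives a 2-matching $M_i$ on $P$ with
$$|M_i|=s(\ell_i,P). \tag{9}$$

*Proof of Theorem 2.* (a) Apply Theorem 7 to the inclusion $X:P\to K^d$. We have $H(X_j)\le N\log N$. Also $\Psi(X)=N$, since $X$ is injective and $N\ge2$. This gives (1).

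(b) Use $\ell_1,\dots,\ell_d$ as coordinates. Let $A$ be their coefficient matrix and $B$ that of the other forms. In the new coordinates the other $D-d$ forms have matrix $BA^{-1}$. They are again generic, since the entries of $A$ and $BA^{-1}$ generate the same field as those of $A$ and $B$. Theorem 7 and (9) give
$$(D-d)N\le N\sum_{j=1}^d\log|\ell_j(P)|-N,$$
which is the assertion.

(c) Divide the forms into $r$ groups of size $d-1$ and $r-1$ further forms $\ell_2',\dots,\ell_r'$. Let $v_e$ span the common kernel of group $e$. Any $d$ of the forms are linearly independent, so no form outside group $e$ vanishes on $v_e$. In particular, the $v_e$ are pairwise non-proportional. For $e\ge2$, rescale $v_e$ so that $\ell_e'(v_e-v_1)=0$.

Let $P$ be the additive group generated by $v_1,\dots,v_r$. In characteristic 2 it has at most $2^r$ elements. Every form vanishes on a nonzero element of $P$, so no form isolates a point. By (a), $|P|=2^r$. ∎

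*Proof of Theorem 1.* The hypothesis implies $D\ge d$ and $D>d\log 2n-1$.

Suppose that $\mu\ne\nu$ are finitely supported measures with the same images, and let $P$ be the support of $\mu-\nu$. The weights of $\mu-\nu$ sum to zero on every fibre of every $\ell_i$. So no $\ell_i$ isolates a point of $P$, and in particular $|P|\ge2$.

In (a) we have $|P|\le2n$. Theorem 2(a) gives $D\le d\log 2n-1$, a contradiction.

In (b), let $\mu$ be supported on at most $n$ points, and let $\nu\ne\mu$ be a nonnegative measure with the same images. Both are concentrated on the finite set
$$\{x:\ \ell_j(x)\in\ell_j(\operatorname{supp}\mu)\text{ for }1\le j\le d\}.$$
So $P$ is finite and $|\ell_j(P)|\le n$ for $j\le d$. Theorem 2(b) gives $n^d\ge2^{D-d+1}$, which is the same contradiction.

The upper bound on $m_d(n)$ follows from (a), and the lower bound is the known one cited in Section 1. Finally, $n<2^{(k-1)/2}$ implies $k\ge\lfloor2\log 2n\rfloor$, which gives the bound on $F(k)$. ∎

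**Projections of higher rank.** The same theorem settles the order of growth for linear maps $\mathbb R^d\to\mathbb R^r$, for every $1\le r<d$. The image of a measure under such a map determines its images under the $r$ component forms. Hence $k$ generic maps suffice once $rk\ge\lfloor d\log 2n\rfloor$.

Conversely, the cube construction shows that $k\le\lfloor(d-1)/r\rfloor\lfloor\log 2n\rfloor$ maps never suffice. Divide the maps into $\lfloor\log2n\rfloor$ groups, each with a nonzero common kernel vector $v_e$. The convolution of the measures $\delta_0-\delta_{v_e}$ is nonzero, because the group ring of $\mathbb R^d$ is a domain. It has total mass zero and total variation at most $2n$, and all its images vanish. Its positive and negative parts, padded with common points, are different $n$-point multisets with the same images.

The optimal number of maps is therefore $\Theta\bigl((d/r)\log 2n\bigr)$.

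## 5. Explicit integer forms

We now replace the expansion in powers of $t$ by the binary expansion. Let $\operatorname{ord}$ be the 2-adic valuation, and for $\Delta\in\mathbb Z^d$ put $\operatorname{ord}\Delta=\min_j\operatorname{ord}\Delta_j$.

**Lemma 9.** *Let $X:\Omega\to\mathbb Z^d$ be injective, with $|\Omega|=N\ge2$, and fix a coordinate $j$. For finitely many $\sigma\in\{1,2,4,\dots\}$, let $E_\sigma$ be a 2-matching on $\Omega$. Suppose that for each $e=pq\in E_\sigma$, with $\Delta=X(p)-X(q)$, the gap $\gamma(e)=\operatorname{ord}\Delta_j-\operatorname{ord}\Delta$ lies in $[1,\sigma]$. Then*
$$\sum_\sigma\sum_{e\in E_\sigma}\frac{\gamma(e)}{2\sigma}\le N(2\log N-1).$$

*Proof.* For integers $0\le a<b$ put
$$\Theta[a,b)=\sum_Q\Bigl(H_Q(X_j\bmod2^b)+H_Q(X\bmod2^b)-\Psi_Q(X\bmod2^b)\Bigr),$$
where $Q$ runs over the blocks of $X\bmod 2^a$. By (2), $\Theta[a,b)\ge0$.

Consider a dyadic interval $[a,b)$ of length $2\sigma$, so that $2\sigma$ divides $a$, and let $c=a+\sigma$. Say that it *captures* an edge of $E_\sigma$ if $\operatorname{ord}\Delta\in[a,c)$ and $\operatorname{ord}\Delta_j\in[c,b)$. Each captured edge lies in a block $Q$ of $X\bmod2^a$. There it satisfies the hypothesis of Lemma 6 with
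$$U=X_j\bmod2^c,\quad V=X_j\bmod2^b,\quad Z=X\bmod2^c,\quad W=X\bmod2^b.$$
By the chain rule, $H_Q(V\mid U)=H_Q(V)-H_Q(U)$ and $H_Q(W)=H_Q(Z)+H_Q(W\mid Z)$. Summing Lemma 6 over $Q$ therefore shows that $[a,b)$ captures at most
$$\Theta[a,b)-\Theta[a,c)-\Theta[c,b)$$
edges. Sum this over all dyadic subintervals of $[0,2^L)$ of length at least 2, with $L$ large. The total number of captured edges is at most $\Theta[0,2^L)\le2N\log N-N$.

Now apply this bound to $2^uX$, where $u$ is uniform in $\{0,\dots,2\sigma_{\max}-1\}$. The gaps are unchanged. An edge $e\in E_\sigma$ is captured exactly when the residue of $u+\operatorname{ord}\Delta$ modulo $2\sigma$ lies in $[\sigma-\gamma(e),\sigma)$. This has probability $\gamma(e)/(2\sigma)$. Taking expectations proves the lemma. ∎

*Proof of Theorem 3.* Suppose that separation fails. As in Section 4, there is a set $P$ of $N$ points, $2\le N\le2n$, in which no form isolates a point. Applying a suitable $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ to the coordinates, as in the proof of Theorem 7, we may assume $P\subset\mathbb Z^d$. Each 2-matching $M_i$ from (9) has $N$ edges.

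(a) An edge of $M_i$ has $\Delta_1=-2^{2^{i-1}}\Delta_2\ne0$, so its gap for $j=1$ is $2^{i-1}$. Lemma 9 with $E_{2^{i-1}}=M_i$ gives $DN/2\le N(2\log N-1)$. Hence $D\le4\log n+2$.

(b) Put $w_i=(2d)^{i-1}$. An edge of $M_i$ satisfies $\sum_jt_i^{j-1}\Delta_j=0$ with $\Delta\ne0$. The least valuation of a summand is attained at two indices $j<j'$. Thus
$$\operatorname{ord}\Delta_j=\operatorname{ord}\Delta_{j'}+(j'-j)w_i\ge\operatorname{ord}\Delta+w_i .$$
On the other hand, $\operatorname{ord}\Delta_j$ is at most this least valuation, which is at most $\operatorname{ord}\Delta+(d-1)w_i$. So the gap $\gamma$ for coordinate $j$ lies in $[w_i,(d-1)w_i]$.

Label the edge with such a $j$ and with the least power of two $\sigma\ge\gamma$. Then $\gamma/(2\sigma)>1/4$ and $w_i\le\sigma<w_{i+1}$. Since $\sigma$ determines $i$, the edges with a given label $(j,\sigma)$ form a 2-matching. Applying Lemma 9 for each $j$ and summing gives $DN/4\le dN(2\log N-1)$. Hence $D\le8d\log n+4d$. ∎

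## 6. Rational coefficients and finite fields

For sets of bounded size, algebraic independence can be replaced by the non-vanishing of one polynomial. The rank argument below is standard; compare [BHS] and [LS].

**Proposition 10.** *Fix $d$, $D$, an integer $N_0\ge2$ and a prime field $K_0$. There is a nonzero polynomial $f$ over $K_0$ in $dD$ variables, of degree at most $dN_0^{N_0D+2}$, with the following property. If $f$ does not vanish at the coefficients of forms $\ell_1,\dots,\ell_D$ over a field $K\supseteq K_0$, then (1) holds for every $P\subset K^d$ with $2\le|P|\le N_0$.*

*Proof.* Fix $N$ with $2\le N\le N_0$. Consider a $D$-tuple of partitions of $\{1,\dots,N\}$ whose non-singleton blocks have total size greater than $N(d\log N-1)$. Impose on unknown points $p_1,\dots,p_N$ the linear equations $\ell_i(p_a-p_b)=0$ whenever $a,b$ lie in one block of the $i$-th partition.

First let the coefficients be indeterminates, and let $\rho\le dN$ be the rank of this system over their fraction field. By Theorem 2(a), every solution has two equal points. A vector space over an infinite field is not a finite union of proper subspaces. So there is one pair $a\ne b$ with $p_a=p_b$ in every solution, and adjoining the equations $p_a=p_b$ leaves the rank equal to $\rho$.

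Choose a nonzero $\rho\times\rho$ minor of the original system. At any specialisation where it does not vanish, the original system has rank at least $\rho$ and the enlarged system has rank at most $\rho$. So again every solution has $p_a=p_b$.

Let $f$ be the product of the chosen minors over all $N$ and all such tuples. There are at most $N_0^{N_0D+1}$ factors, each of degree at most $dN_0$. ∎

Taking $K_0=\mathbb Q$ and $N_0=2n$ shows that the bound $m_d(n)\le\lfloor d\log 2n\rfloor$ is also achieved by integer forms.

Over finite fields we obtain a bound for list recovery of random linear codes, the setting in which Hair and Sahai extended the method of [MPS]. Entropy inequalities of Brascamp–Lieb type were applied to list recovery in [BCDZ].

**Corollary 11.** *Let $L\ge2$, and choose $D$ forms on $\mathbb F_q^d$ independently and uniformly. With probability at least $1-dL^{LD+2}/q$ the following holds. For every $\alpha\in(0,1]$ and all sets $S_1,\dots,S_D\subseteq\mathbb F_q$ with*
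$$|S_i|\le L\Bigl(\alpha-\frac dD\log L\Bigr)\qquad(1\le i\le D),$$
*fewer than $L$ vectors $x$ satisfy $\ell_i(x)\in S_i$ for at least $\alpha D$ indices $i$.*

*Proof.* By Proposition 10 and the Schwartz–Zippel lemma, with the stated probability (1) holds for all sets of $L$ points. Suppose that $P$ consists of $L$ vectors as in the statement. For each $i$, the form $\ell_i$ isolates at most $|S_i|$ of the points $x\in P$ with $\ell_i(x)\in S_i$. Hence
$$\sum_is(\ell_i,P)\ge\alpha DL-\sum_i|S_i|\ge dL\log L,$$
contradicting (1). ∎
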